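\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Large samples from a population under selection]{Asymptotics of external branches and minimal clades in large samples from a population under selection}
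\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article describes the genealogy of a sample of size $n$ from the $N$-particle branching Brownian motion with selection in equilibrium, for all sample sizes $1\ll n\ll N$. The external branch lengths are asymptotically independent. After rescaling, they are distributed as the time that a Brownian taboo process needs to reach the level $1-\log n/\log N$. They obey the asymptotics of the Bolthausen--Sznitman coalescent if and only if $\log n=o(\log N)$. The minimal clade size converges to a law which is the same for all these sample sizes and is expressed through the critical Fisher--KPP wave. This law gives mass $4/7$ to the value $2$ and has tail $2/k$. Limits are also found for the ancestral lineages, the block sizes and the block-counting process.
\end{abstract}

\maketitle

\section{Introduction and main results}

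A coalescent is a model for the genealogical tree of $n$ individuals sampled from a large population. Kingman's coalescent \cite{Kin82} applies when no individual has a large progeny. Otherwise several lineages may merge at once, which leads to the $\Lambda$-coalescents of Pitman \cite{Pit99} and Sagitov \cite{Sag99}. The best studied are the Beta$(2-\alpha,\alpha)$-coalescents. For $1<\alpha<2$ they come from heavy-tailed reproduction \cite{Sch03}. The case $\alpha=1$ is the Bolthausen--Sznitman coalescent \cite{BS98}, the usual model for a population under strong selection.

These models are compared through functionals of the tree. Label the sample by $1,\dots,n$ in random order. The \emph{external branch length} $T_i^{(n)}$ is the time back to the most recent ancestor that $i$ shares with another member of the sample. The \emph{minimal clade size} $Y_i^{(n)}$ is the number of members descending from this ancestor. We write $K^{(n)}(t)$ for the number of ancestors of the sample $t$ time units ago, and $B^{(n)}(t)$ for the number of members having the same ancestor as $1$ at that time. The following is known as $n\to\infty$.
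\begin{itemize}
\item Kingman: $nT_1^{(n)}$ converges in law, and $\P(Y_1^{(n)}=k)\to 4/((k+1)k(k-1))$ \cite{BF05}.
\item Beta, $1<\alpha<2$: $n^{\alpha-1}T_1^{(n)}$ converges in law \cite{DFSY}. Siri-J\'egousse and Yuan \cite{SY} prove that the external lengths are asymptotically independent, and study the minimal clade and the block sizes.
\item Bolthausen--Sznitman: the variables $T_i^{(n)}\log n$ are asymptotically independent standard exponentials \cite{FM09,DM13}, and $\log Y_1^{(n)}/\log n$ is asymptotically uniform on $[0,1]$ \cite{FS14}.
\end{itemize}
Each of these results is an iterated limit. The population size $N$ is sent to infinity first, to obtain a coalescent, and $n$ only afterwards. It is natural to ask what they say about a large sample from a population of size $N$. We answer this question for the basic model of a population under selection. The answer involves limit laws which are not those of the list.

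In the \emph{$N$-particle branching Brownian motion} ($N$-BBM), $N$ particles move on $\R$ as independent standard Brownian motions. Each particle splits in two at rate $1/2$, and at each splitting the leftmost particle is removed. The position of a particle represents its fitness. Seen from its leftmost particle, the process has a unique stationary law \cite[Theorem 1.1]{BT24}. Throughout the article it is in this equilibrium, and the sample is drawn uniformly without replacement.

Brunet, Derrida, Mueller and Munier \cite{BDMM06,BDMM07} predicted that the genealogy of a fixed number of individuals in such models is the Bolthausen--Sznitman coalescent. With our normalization its time unit is $\pi^{-2}\log^3N$. This was proved for branching Brownian motion with absorption by Berestycki, Berestycki and Schweinsberg \cite{BBS13}, and for a Moran model by Schweinsberg \cite{Sch17}. Neher and Hallatschek \cite{NH13} found, by heuristics and simulations in related models, that coalescence starts only after a delay. For the $N$-BBM itself, Maillard \cite{Mai16} obtained the fluctuations of the front from a particular initial law, by couplings which do not preserve the genealogy. Berestycki and Zhao \cite{BZ18} bounded the age of the common ancestor from below, and Berestycki and Tough \cite{BT24} identified the equilibrium profile.

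To state the results, let $\Upsilon$ be the \emph{Brownian taboo process} on $(0,1)$ started from $0$ \cite{Kni69}. This is Brownian motion conditioned to stay in $(0,1)$ forever, and its drift is $\pi\cot(\pi z)$. Its hitting time $H_y$ of $y\in(0,1)$ satisfies
\begin{equation}\label{eq:H}
\E[e^{-\lambda H_y}]=\frac{\sin \pi y}{\pi}\,\frac{\sqrt{2\lambda-\pi^2}}{\sinh\big(y\sqrt{2\lambda-\pi^2}\big)},
\qquad h(y):=\E[H_y]=\frac{1-\pi y\cot\pi y}{\pi^2}.
\end{equation}
Put $E^{(y)}=H_y/h(y)$. As $y\to0$, this variable converges in law to a variable $E^{(0)}$ with Laplace transform $\sqrt{6\lambda}/\sinh\sqrt{6\lambda}$. As $y\to1$, it converges to a standard exponential variable $E^{(1)}$. For a sample size $n=n_N$ we set
$$y_N=1-\frac{\log n}{\log N},\qquad c_N=h(y_N)\log^2N .$$
Our standing assumption is that, as $N\to\infty$,
\begin{equation}\label{eq:ass}
n\to\infty,\qquad n/N\to0,\qquad y_N\to y\in[0,1].
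\end{equation}
The last condition always holds along subsequences.

\begin{theo}\label{th:ext}
Assume \eqref{eq:ass}. For every fixed $k$,
$$c_N^{-1}\big(T_1^{(n)},\dots,T_k^{(n)}\big)\overset{(d)}{\longrightarrow}(E_1,\dots,E_k),$$
where the $E_i$ are independent copies of $E^{(y)}$.
\end{theo}

If $y=1$, then $c_N\sim\log^3N/(\pi^2\log n)$ and the limit is exponential, as the Bolthausen--Sznitman coalescent predicts. If $y<1$, the limit is not exponential. Hence the prediction is correct exactly when $\log n=o(\log N)$. For $n=\sqrt N$, for instance, $c_N$ is half of the predicted mean.

We turn to the minimal clade. Let $q$ be the critical Fisher--KPP wave, that is, the increasing solution of
\begin{equation}\label{eq:q}
q''-2q'+q-q^2=0,\qquad q(-\infty)=0,\quad q(+\infty)=1 .
\end{equation}
It is unique up to translation, and $q(z)\sim C_0|z|e^z$ as $z\to-\infty$ for some $C_0>0$ \cite{Bra83}.

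\begin{theo}\label{th:clade}
Assume \eqref{eq:ass}. Jointly with the convergence in Theorem \ref{th:ext}, $(Y_1^{(n)},\dots,Y_k^{(n)})$ converges in law to $k$ independent copies of a finite random variable $Y$. These copies are independent of $(E_1,\dots,E_k)$, and for $0<\lambda\le1$
\begin{equation}\label{eq:Y}
\E\big[1-(1-\lambda)^{Y-1}\big]=\frac{\int_\R e^{-z}q'(z)\,q(z+\log\lambda)\,dz}{\int_\R e^{-z}q'(z)\,q(z)\,dz}.
\end{equation}
\end{theo}

The law of $Y$ does not depend on the sample size. Although $q$ is not explicit, some of its values are.

\begin{cor}\label{cor:Y}
We have $\P(Y=2)=4/7$, $\P(Y=3)=1/7$, and $\P(Y>k)\sim2/k$ as $k\to\infty$.
\end{cor}

Thus the minimal clade size is tight for every sample size in \eqref{eq:ass}, whereas it is a random power of $n$ in the Bolthausen--Sznitman coalescent. Its tail is much heavier than Kingman's tail $2/k^2$. The sample tree has asymptotically $2n/7$ cherries, against $n/3$ for Kingman's coalescent.

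The next result shows where the taboo process comes from. It also covers the whole population, $n=N$. We write
$$a=\log N+3\log\log N,\qquad\mu=\sqrt{1-\pi^2/a^2},$$
and we let $X(-s)$ be the position of the ancestor of individual $1$, $s$ time units ago.

\begin{theo}\label{th:block}
$1)$ Let $D_N=o(\log^3N)$. There are random variables $\beta_N$ such that the law of $(X(-s)+\mu s-\beta_N)_{0\le s\le D_N}$ is within $o(1)$, in total variation, of the law of the taboo process on $(0,a)$ with initial density proportional to $e^{-z}\sin(\pi z/a)$.

$2)$ If $n\le N$ and $y_N\to y\in[0,1)$, then for the topology of locally uniform convergence
$$\Big(\frac{\log B^{(n)}(u\log^2N)}{\log N}\Big)_{u\ge0}\overset{(d)}{\longrightarrow}\Big(\big(\max_{s\le u}\Upsilon_s-y\big)^+\Big)_{u\ge0}.$$
\end{theo}

\begin{cor}\label{cor:K}
Assume \eqref{eq:ass} and let $u>0$. Then $K^{(n)}(uc_N)/n\to\P(E^{(y)}>u)$ in probability. If neutral mutations occur along the lineages at rate $\theta>0$, the number of mutations of age at most $uc_N$ found in the sample is equivalent in probability to $\theta\,n\,c_N\,\E[E^{(y)}\wedge u]$.
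\end{cor}

\begin{rem}
We do not treat bounded $n$. We also do not estimate the number of mutations much older than $c_N$. For the total number of segregating sites, Corollary \ref{cor:K} therefore gives only the asymptotic lower bound $\theta\,n\,h(y_N)\log^2N$.
\end{rem}

The proofs rest on a coupling which preserves the genealogy. Over a time $o(\log^3N)$, the $N$-BBM and a branching Brownian motion killed outside a straight strip differ by $o(N)$ individuals. Maillard \cite[Section 1.4]{Mai16} describes an attempt at a coupling of this kind on the scale $\log^3N$. What makes it possible here is that only an \emph{upper} bound on the leftmost particle is needed. This bound comes from the fact that there are never more than $N$ particles. The weights and the moment computations in a strip are adapted from \cite{BBS13}, the taboo process is also a tool in \cite{Mai16}, and the stopping line argument in Lemma \ref{lem:wave} goes back to Neveu \cite{Nev88}.

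Section 2 constructs the coupling. Section 3 deals with external branches and minimal clades, and contains the proofs of Theorems \ref{th:ext} and \ref{th:clade} and of Corollary \ref{cor:Y}. Theorem \ref{th:block} and Corollary \ref{cor:K} are proved in Section 4.

\section{The leftmost particle and the coupling}

\subsection{Notation and test functions}
From now on time $0$ is the beginning of an observation window, and the sample is taken at its end. The positions are $X_1(t),\dots,X_N(t)$ and $(\cF_t)$ is the natural filtration. We assume that $N$ is large, and $C$ denotes constants independent of $N$. Note that $Ne^{-\mu a}\sim Ne^{-a}\sim a^{-3}$. Put
$$\sigma_L(z)=\frac L\pi\Big|\sin\frac{\pi z}L\Big|,\qquad v(z)=e^{\mu(z-a)}\big(2+\sigma_a(z)\big),\qquad z\in\R .$$
Then $1/3\le(\log v)'\le2$. Define the front $\Gamma_t$ by $\sum_iv(X_i(t)-\Gamma_t)=1$. Since $Nv(0)<1<v(a)$,
\begin{equation}\label{eq:front}
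\Gamma_t<\max_iX_i(t)<\Gamma_t+a .
\end{equation}
We use the moving coordinates $X_i(t)-\Gamma_0-\mu t$. Let $\nu_t$ be their counting measure and $\ell_t$ their minimum, and set
$$Z_t=\la\nu_t,v\ra,\qquad Z'_t=\la\nu_t,e^{\mu(\cdot-a)}\ra .$$
Thus $Z_0=1$.

Let $\cL f=\frac12f''-\mu f'+\frac12f$. All our test functions are primitives. Let $\rho_t\ge0$ be smooth on $[0,L]$ with $\rho_t(0)=0$. Put $g_t(z)=\int_0^z\rho_t$ for $z\in[0,L]$ and $g_t(z)=0$ for $z<0$. Then
\begin{equation}\label{eq:prim}
\cL g_t(z)=\int_0^z\cL\rho_t+\tfrac12\rho_t'(0)\qquad(0<z<L).
\end{equation}
The function $g_t$ is $C^1$, nonnegative and nondecreasing. In particular, removing a particle cannot increase $\la\nu_t,g_t(\cdot-b)\ra$. As long as all particles are below $b+L$, It\^o's formula gives
\begin{equation}\label{eq:ito}
\begin{split}
d\la\nu_t,g_t(\cdot-b)\ra&\le\la\nu_t,(\partial_t+\cL)g_t(\cdot-b)\ra\,dt+d\cM_t,\\
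d\la\cM\ra_t&\le\la\nu_t,(g_t^2+\rho_t^2)(\cdot-b)\ra\,dt,
\end{split}
\end{equation}
where $\cM$ is a martingale. The constant in \eqref{eq:prim} contributes at most $N\rho_t'(0)/2$ to the drift.

\subsection{The front in equilibrium}

\begin{lem}\label{lem:up}
For all $A\ge0$, $\P(\sup_{t\le a^3/50}Z_t>e^A)\le Ce^{-A/4}$.
\end{lem}

\begin{proof}
We may assume that $A$ is large. Take $L=a+A$, $b=0$ and $\rho(z)=e^{\mu(z-a)}\sigma_L(z)$. Then $\rho'(0)=e^{-\mu a}$ and
$$\cL\rho=\tfrac{\pi^2}2(a^{-2}-L^{-2})\rho\le\pi^2Aa^{-3}\rho .$$
On $[1,L]$, $g(z)$ is comparable to $e^{\mu(z-a)}(1+\sigma_L(z))$, uniformly in $A$. Hence $g\le CAv$ on $(-\infty,a]$, $v\le CA(g+e^{-a})$ on $(-\infty,L]$, and $g(L)\ge e^{A/2}$.

Let $\varsigma$ be the first time at which $\la\nu_t,g\ra\ge e^{A/2}$. No particle reaches $L$ before $\varsigma$. By \eqref{eq:front} all particles start below $a$, so $\la\nu_0,g\ra\le CA$. From \eqref{eq:prim}, \eqref{eq:ito} and Gronwall's lemma we get $\E\la\nu_{t\wedge\varsigma},g\ra\le CAe^{A/5}$ for $t\le a^3/50$. Therefore $\P(\varsigma\le a^3/50)\le CAe^{-3A/10}$. Before $\varsigma$ we have $Z_t\le CAe^{A/2}\le e^A$.
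\end{proof}

Stationarity is used only in the next lemma.

\begin{lem}\label{lem:down}
For all $A>0$, $\P(Z_{2a^2}<e^{-A})\le C/A$.
\end{lem}

\begin{proof}
Let $\gamma=\Gamma_{2a^2}-\Gamma_0-2\mu a^2$. We have $Z_{2a^2}\ge e^{\gamma/3}$ if $\gamma\ge0$, and $Z_{2a^2}\ge e^{2\gamma}$ if $\gamma\le0$. Lemma \ref{lem:up} thus gives $\E[\gamma^+]\le C$. By Markov's inequality it suffices to prove that $\E[\gamma]\ge-C$.

Put $\kappa=2\pi/a$ and $\mu'=\sqrt{1-\kappa^2}$. Since $\mu'<1$, the equation $Q''-2\mu'Q'+Q-Q^2=0$ has an increasing solution on $[0,\infty)$ with $Q(0)=0$ and $Q(\infty)=1$ \cite{HHK06}. Extend it by $0$ on $(-\infty,0)$. The energy $Q'^2/2+Q^2/2-Q^3/3$ increases to $1/6$, so $Q'(0+)\le1$. Integrating the equation gives $\int Q(1-Q)\le3$.

The function $U=e^{-\mu'z}Q$ solves $U''+(\kappa^2-Q)U=0$. Define $z_1$ by $Q(z_1)=\kappa^2/2$. Sturm's comparison theorem gives $z_1\le a/\sqrt2$, and $U$ is concave on $[0,z_1]$. It follows that $Q(z)\ge N^{-3/4}(z\wedge1)$ for $z\ge0$. Splitting the integral at $z=N^{-1/5}$, we obtain
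\begin{equation}\label{eq:loss}
\int_\R NQ(z)(1-Q(z))^N\,dz\le2N^{-1/5}.
\end{equation}

For $r\in\R$ let $F_r(t)=\prod_i(1-Q_i)$, where $Q_i=Q(X_i(t)-\mu't-r)$, and let $Q_*$ be the smallest $Q_i$. By the equation for $Q$, motion and branching alone give $F_r$ no drift, apart from a nonpositive local time term due to the corner of $Q$ at $0$. Selection adds the drift
$$\frac12F_r\,\frac{Q_*}{1-Q_*}\sum_i(1-Q_i)\le\frac N2Q_*(1-Q_*)^N .$$
Set $\Phi_t=\int_\R(\ind_{r>0}-F_r(t))\,dr$. Integrating over $r$ and using \eqref{eq:loss}, we find $\E[\Phi_t-\Phi_0]\ge-tN^{-1/5}$.

Now $\Phi_t$ is the mean of $\max_i(X_i(t)-\mu't-W_i)$ over independent variables $W_i$ with distribution function $Q$. These are nonnegative and integrable. By \eqref{eq:front}, $\Phi_t+\mu't-\Gamma_t$ is then a bounded function of the configuration seen from its leftmost particle. Its mean does not depend on $t$, so $\E[\Gamma_t-\Gamma_0]\ge(\mu'-N^{-1/5})t$. Since $\mu-\mu'\le Ca^{-2}$, we conclude that $\E[\gamma]\ge-C$.
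\end{proof}

\subsection{Estimates in a strip}
Fix $M>2$. Constants may now depend on $M$. Let
$$\tau=\inf\{t:Z_t\ge M\}.$$
Before $\tau$, all particles are below $a+2\log M$. Also $Nv(\ell_t)<M$, so that $\ell_t\le4\log a$. Call $b$ \emph{admissible} if $|b|\le\log(2\pi^2M)$. Fix $L=a+A$, where $A=A(M)$ is so large that before $\tau$ all particles are below $b+L-1$ for every admissible $b$. Write $\sigma=\sigma_L$ and
$$V(z)=a^{-3}e^{\mu z}(1+\sigma(z)),\qquad 0<z<L .$$
For admissible $b$ we have $\sigma(z)=\sigma_a(z+b)+O(1)$, so $V(z)$ is comparable to $Nv(z+b)$.

Let $G^X_s$ be the transition density of Brownian motion killed outside $(0,X)$, and put $P_s=e^{\pi^2s/(2a^2)}G_s^L$. By \emph{strip process} we mean the branching Brownian motion with branching rate $1/2$ and drift $-\mu$, killed outside $(0,L)$. Started from one particle at $z$, it has mean density $e^{\mu(z-z')}P_s(z,z')$ at time $s$. The method of images and the Fourier series of $G^L$ give the following standard bounds for $s\le a^3$:
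\begin{gather}
\int P_s(z,z')\,dz'\le C,\qquad P_s(z,z')\le C\sigma(z)\sigma(z')\big(s^{-3/2}\ind_{|z-z'|<L/8}+a^{-3}\big),\label{eq:k1}\\
P_s(z,z')=2\pi^2L^{-3}\sigma(z)\sigma(z')\big(1+O(e^{-s/a^2}+s/a^3)\big)\qquad(s\ge a^2).\label{eq:k2}
\end{gather}
Let $f_s(z)=\int e^{\mu(z-z')}P_s(z,z')\,dz'$ be the mean number of particles at time $s$, with $f_s=0$ outside $(0,L)$. From \eqref{eq:k1}, and from the bound $Cz/\sqrt s$ on the survival probability when $s\le1$, we get for $s\le a^3$
\begin{equation}\label{eq:f}
f_s(z)\le Ce^{\mu z},\qquad f_s(z)\le CV(z)\ \text{ if }z\ge L/4,\qquad f_s(z)\le Cze^z\omega(s),
\end{equation}
where $\omega(s)=s^{-1/2}\wedge s^{-3/2}+a^{-3}$. Note that $\int_0^{a^3}\omega\le C$.

Let $0<\eta\le L$, and let $\chi$ be a smooth probability density with compact support in $((\eta-1)^+,\eta)$. Put
$$\rho_s(z)=\int e^{\mu(z-z')}P_s(z,z')\chi(z')\,dz',\qquad c_\chi=\int e^{-\mu z}\sigma(z)\chi(z)\,dz,$$
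and let $g_s$ be the primitive of $\rho_s$ as above. Then $\partial_s\rho_s=\cL\rho_s$, and $g_0=1$ on $[\eta,L]$. Let $b$ be admissible and $\cF_{t-r}$-measurable. We apply \eqref{eq:prim} and \eqref{eq:ito} to $g_{t-u}$, for $u$ between $t-r$ and $t\wedge\tau$. On $\{t-r<\tau\}$ this gives
\begin{equation}\label{eq:master}
\nu_t([b+\eta,\infty))\ind_{t<\tau}\le\la\nu_{t-r},g_r(\cdot-b)\ra+NS_r+\cM,\qquad S_r=\frac12\int_0^r\rho_s'(0)\,ds .
\end{equation}
Here $\cM$ is a martingale increment, set to $0$ on $\{\tau\le t-r\}$. The quantity $\frac12\partial_zG_s^L(0,z')$ is the density of the exit time through $0$ from $z'$, so its integral over $s$ is at most $1$. Together with \eqref{eq:k2}, this shows that
\begin{equation}\label{eq:crude}
S_{a^2}\le Ce^{-\mu\eta},\qquad g_{a^2}\le Cc_\chi V,\qquad c_\chi\le C(1+\sigma(\eta))e^{-\mu\eta}.
\end{equation}

\begin{lem}\label{lem:first}
For $t\ge a^2$, $\E[Z'_t;t<\tau]\le C/a$ and $\E[\la\nu_t,v^2\ra;t<\tau]\le Ca^{-3}$.
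\end{lem}

\begin{proof}
Take $b=0$ and $r=a^2$ in \eqref{eq:master}. By \eqref{eq:crude}, for $1\le\eta\le L$,
$$\E[\nu_t([\eta,\infty));t<\tau]\le CN(1+\sigma(\eta))e^{-\mu\eta}.$$
We sum over unit intervals and bound the number of particles below $1$ by $N$. The two expectations are then at most $CNe^{-a}\sum_{\eta\le L}(1+\sigma(\eta))$ and $CNe^{-a}\sum_{\eta\le L}(1+\sigma(\eta))^3e^{\mu(\eta-a)}$. The first sum is $O(a^2)$ and the second is $O(1)$.
\end{proof}

\subsection{The leftmost particle}
Let $D=D(N)$ satisfy $2a^{5/2}\le D=o(a^3)$. Put $t_1=2a^2$, $t_2=t_1+D$ and
$$\cG=\{t_1<\tau,\ Z_{t_1}\ge1/M\},\qquad b_*=\log(2\pi^2Z_{t_1}).$$
On $\cG$, $b_*$ is admissible. By Lemmas \ref{lem:up} and \ref{lem:down}, there is a constant $C_*$ independent of $M$ such that
\begin{equation}\label{eq:good}
\P(\cG,\ t_2<\tau)\ge1-C_*/\log M .
\end{equation}

\begin{lem}\label{lem:left}
$1)$ For $t\ge t_1$, $\E[e^{3\ell_t/2};t<\tau]\le C$.

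$2)$ For every $\eps>0$, $\P(\cG,\ t<\tau,\ \ell_t\ge b_*+\eps)\to0$ uniformly in $t\in[t_1+a^{5/2},t_2]$.
\end{lem}

\begin{proof}
We first bound $\cM$ in \eqref{eq:master} when $\eta\le4\log a$, $\chi\le C$, $c_\chi\ge a^{-5}$, $r\le a^3$ and $t-r\ge a^2$. By \eqref{eq:k1}, $\rho_s(z)\le Ce^{\mu z}$ for all $z$, and $\rho_s(z)\le Cc_\chi V(z)$ for $z\ge L/4$. Hence $g_s+\rho_s$ is at most $Ce^{\mu z}$ on $(0,L/2]$ and at most $Cc_\chi V$ on $[L/2,L)$. It follows that
$$N^{-2}(g_s^2+\rho_s^2)(\cdot-b)\le Cc_\chi^2v^2+N^{-1/3}v .$$
By \eqref{eq:ito} and Lemma \ref{lem:first},
\begin{equation}\label{eq:bracket}
\E[(\cM/N)^2]\le Cc_\chi^2\,r/a^3+N^{-1/4}.
\end{equation}

$1)$ Take $b=0$, $r=a^2$ and $1\le\eta\le4\log a$, and let $\chi$ be a translate of a fixed density. On $\{t<\tau,\ \ell_t\ge\eta\}$ the left side of \eqref{eq:master} equals $N$, so $1\le C\eta e^{-\mu\eta}+\cM/N$. For $\eta$ larger than some constant, \eqref{eq:bracket} gives
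$$\P(t<\tau,\ \ell_t\ge\eta)\le C\eta^2e^{-2\mu\eta}+CN^{-1/4}.$$
Since $\ell_t\le4\log a$ before $\tau$, the claim follows.

$2)$ We may assume $\eps\le1$. Take $\eta=\eps$, a fixed $\chi$, $b=b_*$ and $r=t-t_1$, so that $a^2\ll r\ll a^3$. By \eqref{eq:k1}, the times $s\ge a$ contribute $o(1)$ to $S_r$. For $s\le a$ the factor $e^{\pi^2s/(2a^2)}$ tends to $1$. Hence
$$S_r\le\int e^{-z}\chi(z)\,dz+o(1).$$
As $\sigma$ is $1$-Lipschitz, $\int_0^ze^{\mu z'}\sigma(z')\,dz'\le e^{\mu z}(\sigma(z)+C)$. So \eqref{eq:k2} gives, on $\cG$,
$$N^{-1}\la\nu_{t_1},g_r(\cdot-b_*)\ra\le(1+o(1))\,2\pi^2e^{-b_*}c_\chi\,(Z_{t_1}+CZ'_{t_1}).$$
Here $2\pi^2e^{-b_*}Z_{t_1}=1$ and $c_\chi\to\int ze^{-z}\chi(z)\,dz$. By Lemma \ref{lem:first} and \eqref{eq:bracket}, $Z'_{t_1}$ and $\cM/N$ tend to $0$ in probability on $\cG$. The right side of \eqref{eq:master}, divided by $N$, is therefore at most
$$\int(1+z)e^{-z}\chi(z)\,dz+o(1)$$
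in probability. The integral is strictly less than $1$. On the event under consideration, the left side divided by $N$ equals $1$.
\end{proof}

\subsection{The coupling}
Let every removed particle go on moving and branching, independently of everything else. Given $\cF_{t_1}$, the descendants of the $N$ particles alive at time $t_1$ then form a branching Brownian motion without selection. Among its individuals at time $t_2$, let $\cP$ be the population of the $N$-BBM. Let $\cB$ be the set of those whose ancestral line stays in $(b_*,b_*+L)$ during $[t_1,t_2]$. After a shift by $b_*$, $\cB$ is the population of a strip process. Let $R_j$ be the number of descendants in $\cB$ of the $j$th particle at time $t_1$.

\begin{lem}\label{lem:mom}
On $\cG$, in probability, $N^{-1}\sum_j\E[R_j|\cF_{t_1}]\to1$ and $N^{-2}\sum_j\E[R_j^2|\cF_{t_1}]\to0$.
\end{lem}

\begin{proof}
By \eqref{eq:k2}, $f_D(z)\sim2\pi^2a^{-3}e^{\mu z}\sigma(z)$ uniformly in $z$. The first sum is thus
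$$(1+o(1))\,2\pi^2e^{-b_*}\big(Z_{t_1}+O(Z'_{t_1}+a^{-3})\big),$$
which tends to $1$ by Lemma \ref{lem:first}.

For a particle at $z$, the many-to-two formula reads
\begin{equation}\label{eq:two}
\E[R(R-1)]=\int_0^D\!\!\int e^{\mu(z-z')}P_u(z,z')f_{D-u}(z')^2\,dz'\,du .
\end{equation}
The Green function of $(0,L)$ is at most $2(L-z')$. Using this for $u\le a^2$ and \eqref{eq:k2} for $u\ge a^2$, we get
$$\int_0^DP_u(z,z')\,du\le C(L-z')\big(1+D\sigma(z)a^{-3}\big).$$
By \eqref{eq:f}, the part $z'\ge L/4$ of \eqref{eq:two} is therefore at most $CNa^{-3}(e^{\mu z}+DV(z))$. By \eqref{eq:k1} and \eqref{eq:f}, the part $z'\le L/4$ is at most $CDe^{L/4}e^{\mu z}$. Summing over the particles gives $N^{-2}\sum_j\E[R_j^2|\cF_{t_1}]\le C(Z'_{t_1}+D/a^3+1/N)$.
\end{proof}

\begin{prop}\label{prop:coupling}
On $\cG\cap\{t_2<\tau\}$, $|\cP\triangle\cB|/N\to0$ in probability.
\end{prop}

\begin{proof}
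Each individual of $\cB\setminus\cP$ descends from a particle removed at some time $t\in[t_1,t_2]$ at the position $\ell_t$. Removals occur at rate $N/2$. By \eqref{eq:f},
$$\frac1N\E\big[|\cB\setminus\cP|;\cG,t_2<\tau\big]\le C\int_{t_1}^{t_2}\E\big[(\ell_t-b_*)^+e^{\ell_t};\cG,t<\tau\big]\,\omega(t_2-t)\,dt .$$
By the first part of Lemma \ref{lem:left}, the variables inside the expectation are uniformly integrable. The times $t\le t_1+a^{5/2}$ thus contribute $O(a^{-1/2})$. For the other times the expectation tends to $0$ uniformly, by the second part. Hence $|\cB\setminus\cP|=o(N)$ in probability. Lemma \ref{lem:mom} gives $|\cB|/N\to1$. Since $|\cP|=N$, it follows that $|\cP\setminus\cB|=o(N)$ as well.
\end{proof}

\section{External branches and minimal clades}

\subsection{The view from a sampled individual}
Mark each individual at time $t_2$ independently with probability $p=n/N$, and let $\cS'$ be the set of marked individuals of $\cB$. Heights are now measured from $b_*$, and $s$ denotes time counted backwards from $t_2$.

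Under the law $\Q$, let $(\xi_s)$ be the taboo process on $(0,L)$ with initial density proportional to $e^{-\mu z}\sigma(z)$. At the times $s$ of an independent Poisson process of rate $1$, attach to it independent \emph{side trees}. The side tree attached at time $s$ is a strip process started from $\xi_s$ and run for a time $s$. Its final particles are marked with probability $p$.

\begin{lem}\label{lem:spine}
Let $n\to\infty$ with $n\le N$. For $i\in\cS'$, let $\Phi_i\in[0,1]$ be a fixed functional $\Phi$ of the ancestral path of $i$ on $0\le s\le D/2$ and of the marked trees branching off this part of the path. Then on $\cG$, uniformly in $\Phi$,
$$\frac1n\sum_{i\in\cS'}\Phi_i-\Q[\Phi]\to0\qquad\text{in probability.}$$
\end{lem}

\begin{proof}
Condition on $\cF_{t_1}$. The sum splits into independent terms, one for each particle at time $t_1$. Its variance is at most $\sum_j(p\E[R_j|\cF_{t_1}]+p^2\E[R_j^2|\cF_{t_1}])$, which is $o(n^2)$ by Lemma \ref{lem:mom}.

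We compute the mean by the many-to-one formula, in which side trees appear along the path at rate $2\cdot\frac12=1$. By Girsanov's theorem and time reversal, an initial particle at $z$ gives to $(\xi_s)_{s\le D/2}$ the measure of a Brownian motion started from Lebesgue measure, killed outside $(0,L)$, and weighted by
$$p\,e^{\mu(z-\xi_0)}e^{\pi^2D/(4a^2)}P_{D/2}(\xi_{D/2},z).$$
By \eqref{eq:k2}, this weight is proportional to $e^{-\mu\xi_0}\sigma(\xi_{D/2})$ up to a uniform factor $1+o(1)$. The weight $e^{-\mu\xi_0}\sigma(\xi_{D/2})$ defines $\Q$, up to normalization. Lemma \ref{lem:mom} shows that the total mass is $(1+o(1))n$.
\end{proof}

For the rest of this section we assume \eqref{eq:ass}. Put
$$x=y_NL,\qquad d=\min(x,L-x),\qquad w=d^{1/4},\qquad t_*=\frac{x^2L}{L-x}.$$
Then $d\to\infty$, $t_*$ is comparable to $c_N$, and $d^2\le t_*\le2x^3/d$. In particular $t_*=o(a^3)$, and we choose $D\gg t_*$. The level $x$ is chosen so that
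\begin{equation}\label{eq:level}
\big|\log(pe^{\mu x}x^{-3})\big|\le C\log d .
\end{equation}
Indeed, this logarithm equals $3y_N\log a-3\log x+O(1)$. If $x\le L/2$, then $x=d$. If $x\ge L/2$, the logarithm equals $-3(1-y_N)\log a+O(1)$. In both cases \eqref{eq:level} follows from $(d/L)\log L\le\log d$. Distinguishing the same two cases, we deduce from \eqref{eq:f} and \eqref{eq:level} that
\begin{equation}\label{eq:pf}
pf_s(z)\le d^C(1+x-z)^3e^{\mu(z-x)}\qquad(z\le x,\ s\le a^3).
\end{equation}

\subsection{Appearance of the travelling wave}
Let $R$ be the number of particles at time $s$ of a strip process started from $z$. For $0<\lambda\le1$ put
$$u^\lambda_s(z)=\E\big[1-(1-\lambda p)^{R}\big].$$
Equivalently, $u_s^\lambda(z)=\E[1-(1-\lambda)^{R'}]$, where $R'$ is the number of marked particles. In particular $u_s^1(z)$ is the probability that there is a marked particle.

\begin{lem}\label{lem:wave}
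Fix $K>1$. For each $s\in[t_*/K,Kt_*]$ there is a number $\vartheta=\vartheta(s)=x+O(\log d)$ with the following property. For each $\lambda\in(0,1]$ there is a sequence $\eps_N\to0$, independent of $s$, such that for all $z\in[x-w,x+w]$ and $s'\in[s,s+d]$
$$q(z-\vartheta+\log\lambda-\eps_N)-e^{-w}\le u^\lambda_{s'}(z)\le q(z-\vartheta+\log\lambda+\eps_N)+e^{-w}.$$
\end{lem}

\begin{proof}
\emph{Step 1: a first moment.} Let $|z-(x-w)|\le1$, $|s'-s|\le d$ and $X=x+O(\log d)$. Let $R^X$ count the particles at time $s'$ whose ancestral line has stayed in $(0,X)$. Its mean is
$$\E[R^X]=\frac2Xe^{\mu z}\sum_{j\ge1}e^{\frac{\pi^2}2(a^{-2}-j^2X^{-2})s'}\sin\frac{j\pi z}X\int_0^Xe^{-\mu z'}\sin\frac{j\pi z'}X\,dz' .$$
For fixed $j$, the integral is equivalent to $j\pi/X$ and the first sine to $(-1)^{j+1}j\pi w/X$. For all $j$ they are bounded by $C$ times the absolute values of these quantities. Put
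$$\Theta(t)=\sum_{j\ge1}(-1)^{j+1}j^2e^{-(j^2-1)\pi^2t/2},\qquad\psi(s)=2\pi^2e^{\frac{\pi^2}2(a^{-2}-x^{-2})s}\,\Theta(s/x^2).$$
The function $\Theta$ is continuous and positive on $(0,\infty]$, because $\pi^2e^{-\pi^2t/2}\Theta(t)$ is the density of the hitting time of $1$ by a three-dimensional Bessel process started from $0$. We have $s/x^2\ge1/K$ and $(x^{-2}-a^{-2})s=O(1)$. So $\psi(s)$ is bounded away from $0$ and $\infty$. Replacing $(x,s)$ by $(X,s')$ changes the exponent in $\psi$ by $O(s\,x^{-3}\log d+d/t_*)=o(1)$. Consequently, uniformly,
\begin{equation}\label{eq:lin}
\E[R^X]\sim w\,e^{\mu z}x^{-3}\psi(s).
\end{equation}
By \eqref{eq:level}, this gives $p\E[R^X]\ge d^{-C}e^{\mu(z-x)}$.

\emph{Step 2: linearization at the height $x-w$.} Let $X_\pm=x\pm C_1\log d$, where $C_1$ is large. Up to a deterministic factor bounded above and below, the sum of $e^{\mu z'}\sigma(z')$ over the positions $z'$ of a strip process is a nonnegative martingale on $[0,a^3]$. Since $\sigma(z)\sim\sigma(X_+)$, the probability that some particle reaches $X_+$ is at most $Ce^{\mu(z-X_+)}$. Therefore
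$$u^\lambda_{s'}(z)\le\lambda p\,\E[R^{X_+}]+Cd^{-C_1/2}e^{\mu(z-x)}.$$
In the other direction, with $X=X_-$,
$$u^\lambda_{s'}(z)\ge\lambda p\,\E[R^X]-p^2\E[R^X(R^X-1)].$$
As in the proof of Lemma \ref{lem:mom}, we separate the times $u\le X^2$ and $u\ge X^2$. Since $X\le a$ and $s'\le Cx^3$, we find
$$\int_0^{s'}e^{\pi^2u/(2a^2)}G_u^X(z,z')\,du\le Cw(X-z').$$
The many-to-two formula and \eqref{eq:pf} then give
$$p^2\E[R^X(R^X-1)]\le d^Ce^{\mu(z-x)}\int_{C_1\log d}^\infty(1+r)^7e^{-\mu r}\,dr\le d^{C-C_1/2}e^{\mu(z-x)} .$$
The exponents $C$ do not depend on $C_1$. For large $C_1$, both error terms are thus negligible compared with $p\E[R^X]$.

Define $\vartheta$ by $C_0e^{x-\vartheta}=pe^{\mu x}x^{-3}\psi(s)$. Then $\vartheta=x+O(\log d)$ by \eqref{eq:level}. Since $\vartheta-z\sim w$ and $q(z')\sim C_0|z'|e^{z'}$ at $-\infty$, \eqref{eq:lin} yields $u_{s'}^\lambda(z)\sim q(z-\vartheta+\log\lambda)$. Hence there is $\eps'_N\to0$ such that, whenever $|z-(x-w)|\le1$ and $|s'-s|\le d$,
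\begin{equation}\label{eq:bdry}
q(z-\vartheta+\log\lambda-\eps'_N)\le u_{s'}^\lambda(z)\le q(z-\vartheta+\log\lambda+\eps'_N).
\end{equation}

\emph{Step 3: a stopping line.} Now let $z\in[x-w,x+w]$ and $s'\in[s,s+d]$. Run a branching Brownian motion with drift $-\mu$ from $z$, and stop the particles on the line $t\mapsto x-w+(1-\mu)t$. Relative to this line the drift is $-1$, so a finite number $J$ of particles is stopped and none survives forever. By \eqref{eq:q}, the product of $1-q(\cdot+c)$ over the relative positions is a bounded martingale for every $c$. It follows that
\begin{equation}\label{eq:neveu}
1-q(z-x+w+c)=\E\big[(1-q(c))^J\big].
\end{equation}
The sum of the exponentials of the relative positions is also a martingale. The probability that some particle reaches the relative height $5w$ is therefore at most $e^{-3w}$. The mean number of particles that stay between the relative heights $0$ and $5w$ up to time $d=w^4$ is at most $Ce^{2w-\pi^2w^2/50}$.

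So, except on an event of probability at most $e^{-w}$, all particles are stopped before time $d$ and none reaches $L$. During this time the line moves by $(1-\mu)d=o(1)$, so \eqref{eq:bdry} applies to every stopped particle. The lemma follows from the branching property and from \eqref{eq:neveu} with $c=x-w-\vartheta+\log\lambda\pm\eps_N$, for a suitable $\eps_N\to0$.
\end{proof}

\subsection{The first coalescence}
Under $\Q$, let $T$ be the first time at which a side tree with a marked particle is attached. Let $Y'-1$ be the number of marked particles of this tree. Let $H$ be the hitting time of $x-\sqrt w$ by $\xi$.

\begin{lem}\label{lem:coal}
Under $\Q$, the probability of $\{H\le T\le H+d\}$ tends to $1$, and $(H/c_N,Y')$ converges in law to a pair of independent variables $(E^{(y)},Y)$, where $Y$ satisfies \eqref{eq:Y}.
\end{lem}

\begin{proof}
Put $X=x-\sqrt w$. The starting point $\xi_0$ is tight, so $\xi_0<X$ with probability tending to $1$. The taboo process is a Doob transform of killed Brownian motion. For $z<X$ this gives
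$$\Q[e^{-\lambda H}|\xi_0=z]=\frac{\sigma(X)}{\sigma(z)}\,\frac{\sinh\kappa z}{\sinh\kappa X},\qquad\kappa=\sqrt{2\lambda-\pi^2/L^2}.$$
Replace $\lambda$ by $\lambda/c_N$ and use $X/L\sim y_N$, $1-X/L\sim1-y_N$ and $L\sim\log N$. Comparing with \eqref{eq:H}, we see that $H/c_N$ converges in law to $E^{(y)}$. This limit has no atom at $0$. We may therefore assume that $H\in[t_*/K,Kt_*]$, with $K$ large.

Given $\xi$, side trees with a marked particle appear at rate $u_s^1(\xi_s)\le pf_s(\xi_s)$. The Green function at $z$ of the taboo process killed at $X$ is at most $2\sigma(z)^2\int_z^X\sigma^{-2}\le C(1+X-z)^3$. By \eqref{eq:pf},
\begin{equation}\label{eq:early}
\Q\Big[\int_0^{H\wedge D}u_s^1(\xi_s)\,ds;\ \xi_0<X\Big]\le d^C\int_{\sqrt w}^\infty(1+r)^6e^{-\mu r}\,dr\longrightarrow0 .
\end{equation}
Hence $T\ge H$ with probability tending to $1$.

Condition now on $(\xi_s)_{s\le H}$, and let $\vartheta=\vartheta(H)$. Let $H'$ be the minimum of $H+d$ and the first exit time from $[x-w,x+w]$ after $H$. The Poisson structure gives
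\begin{equation}\label{eq:gf}
\Q\big[1-(1-\lambda)^{Y'-1};\ H\le T\le H'\,\big|\,\xi\big]=\int_H^{H'}u_s^\lambda(\xi_s)\exp\Big(-\int_0^su_r^1(\xi_r)\,dr\Big)ds .
\end{equation}
On $[x-w,x+w]$ the drift of $\xi$ is $O(1/d)$, and $H'-H\le d$. By Girsanov's theorem, $\xi-\vartheta$ on $[H,H']$ is within $o(1)$ in total variation of a Brownian motion $W$ started from $z_0=X-\vartheta\sim-\sqrt w$ and stopped by the same rule.

Kill $W$ at rate $q(W+c)$, where $|c|\le1$. With probability tending to $1$, it is killed before it is stopped. Indeed, $W$ reaches $0$ before $x-w-\vartheta$ with probability $1-O(w^{-1/2})$. This takes a time of order $w\ll d$, and from $0$ the killing time is tight. We now use \eqref{eq:early} and Lemma \ref{lem:wave}, whose additive errors contribute $O(de^{-w})$. The conditional mean of \eqref{eq:gf} is then bounded above and below, up to $o(1)$, by
\begin{equation}\label{eq:bm}
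\E_{z_0}\int_0^\infty q(W_s+\log\lambda\pm\eps_N)\exp\Big(-\int_0^sq(W_r\mp\eps_N)\,dr\Big)ds ,
\end{equation}
where $\eps_N\to0$ is chosen to work for both $\lambda$ and $1$.

Differentiating \eqref{eq:q} shows that $\varphi(z)=e^{-z}q'(z)$ solves $\frac12\varphi''=q\varphi$. This solution is positive and vanishes at $+\infty$. The Green function of $W$ killed at rate $q$ is therefore proportional to $\varphi$ on $[z_0,\infty)$. On $(-\infty,z_0]$ it is $O(|z_0|)$, so this half-line is negligible in \eqref{eq:bm}. The integral of the Green function against $q$ equals $1$. Hence, as $z_0\to-\infty$ and $\eps_N\to0$, \eqref{eq:bm} converges to
$$\Psi(\lambda):=\frac{\int\varphi(z)q(z+\log\lambda)\,dz}{\int\varphi(z)q(z)\,dz}.$$
Since $\Psi(1)=1$, we get $\Q(H\le T\le H')\to1$. Since $\Psi(0+)=0$, the conditional law of $Y'$ converges to a proper law, which satisfies \eqref{eq:Y}. This law does not depend on the conditioning, and the independence follows.
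\end{proof}

\begin{proof}[Proof of Theorems \ref{th:ext} and \ref{th:clade}]
Construct the sample $\cS$ from the marked individuals of $\cP$ by adding or deleting uniformly chosen individuals. As $n\to\infty$, the number of changes is $o(n)$ in probability. By Proposition \ref{prop:coupling}, $|\cS\triangle\cS'|=o(n)$ in probability on $\cG\cap\{t_2<\tau\}$.

For $i\in\cS'$, let $(T_i',Y_i')$ be the external branch length and the minimal clade size of $i$ within $\cS'$. Set both to $\infty$ if no coalescence occurs within time $D/2$. By Lemmas \ref{lem:spine} and \ref{lem:coal}, the empirical measure of the pairs $(T_i'/c_N,Y_i')$ converges in probability on $\cG$ to the law of $(E^{(y)},Y)$.

Fix $m$, and let $i\in\cS'$ with $Y_i'\le m$. Suppose that the ancestor defining its minimal clade has no descendant in $\cS\triangle\cS'$. Then $i\in\cS$, and its external branch and minimal clade are the same in $\cS$ as in $\cS'$. Now consider $j\in\cS\triangle\cS'$. The ancestors of $j$ having at most $m$ descendants in $\cS'$ lie on one line, so together they have at most $m$ descendants in $\cS'$. Hence the supposition fails for at most $m|\cS\triangle\cS'|=o(n)$ individuals $i$.

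We let $N\to\infty$, then $m\to\infty$, and then $M\to\infty$ in \eqref{eq:good}. This shows that the empirical measure of $(T_i^{(n)}/c_N,Y_i^{(n)})$, $1\le i\le n$, converges in probability to the law of $(E^{(y)},Y)$. The sample is labelled in random order, so both theorems follow.
\end{proof}

\begin{rem}\label{rem:joint}
Lemma \ref{lem:spine} allows functionals of the ancestral path. The same proof thus gives the following on $\cG\cap\{t_2<\tau\}$. Except with probability $o(1)$, individual $1$ belongs to $\cB$ and $H\le T_1^{(n)}\le H+d$, where $H$ is computed from its own ancestral path.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:Y}]
Put $I_j=\int e^{-z}q^j$ and $I'=\int e^{-z}q'^2$. Integration by parts gives
$$\int e^{-z}qq'=I_2/2,\qquad\int e^{-z}q^2q'=I_3/3,\qquad\int e^{-z}q'q''=I'/2 .$$
Multiply \eqref{eq:q} by $e^{-z}q$, then by $e^{-z}q'$, and integrate. We obtain $I'=I_2/2-I_3$ and $3I'/2=I_2/2-I_3/3$, whence $I'=2I_2/7$. Therefore
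$$\P(Y=2)=\Psi'(1)=\frac{2I'}{I_2}=\frac47,\qquad\P(Y=3)=-\frac{\Psi''(1)}2=\frac{I'}{2I_2}=\frac17 .$$

For the tail, let $U=e^{-z}q$. Then $U''=e^{-z}q^2$, so $U'$ increases from $-I_2$ to $0$. Moreover
$$\sum_{j\ge0}\P(Y-1>j)(1-\lambda)^j=\frac{\Psi(\lambda)}\lambda=\frac2{I_2}\int q'(z)U(z+\log\lambda)\,dz .$$
We differentiate in $\lambda$ and use dominated convergence. This gives $\sum_jj\P(Y-1>j)(1-\lambda)^{j-1}\sim2/\lambda$ as $\lambda\to0$. By Karamata's Tauberian theorem, $\sum_{j\le k}j\P(Y-1>j)\sim2k$. Since $\P(Y-1>j)$ is monotone in $j$, it follows that $\P(Y>k)\sim2/k$.
\end{proof}

\section{Block sizes}

\begin{proof}[Proof of Theorem \ref{th:block}]
$1)$ Take $D\ge2D_N$ and $\beta_N=\Gamma_0+\mu t_2+b_*$, which does not depend on $M$. We apply Lemma \ref{lem:spine} with $n=N$, Proposition \ref{prop:coupling} and \eqref{eq:good}. They show that the law of the ancestral path is within $C_*/\log M+o(1)$ of the law of $\xi$ under $\Q$, in total variation.

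With respect to Brownian motion started from Lebesgue measure, the law of $(\xi_s)_{s\le D_N}$ has density
$$(1+o(1))\,e^{-\mu\xi_0}\sigma_L(\xi_{D_N})\,e^{\pi^2D_N/(2L^2)}$$
on paths staying in $(0,L)$. The law in the statement has the same density with $a$ in place of $L$ and $1$ in place of $\mu$. We have $\sigma_L\ge\sigma_a$ on $(0,a)$ and $(a^{-2}-L^{-2})D_N\to0$. So the first density is at least $1-o(1)$ times the second, and the two laws are within $o(1)$ of each other. It remains to let $M\to\infty$.

$2)$ Take $D=2a^{5/2}$ and work on $\cG\cap\{t_2<\tau\}$. Let $\xi$ be the ancestral path of individual $1$. By the above and by scaling, $(\xi_{u\log^2N}/L)_{u\ge0}$ converges in law to $\Upsilon$, up to an error which vanishes as $M\to\infty$. Fix $u>0$, and put $t=u\log^2N$ and $\Xi=\max_{s\le t}\xi_s/L$.

Let $y'\in(y,1)$ and $\eps>0$, and consider the subsample formed by the first $n'=\lfloor N^{1-y'}\rfloor$ labels. We apply Remark \ref{rem:joint} to it, noting that $d=O(\log N)$. Except with probability $o(1)$,
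$$\Xi<y'-\eps\ \Longrightarrow\ T_1^{(n')}>t,\qquad\qquad\Xi>y'+\eps\ \Longrightarrow\ T_1^{(n')}\le t .$$
Given $\xi$ and $B=B^{(n)}(t)$, the other members of the subsample are chosen uniformly among the $n-1$ other members of the sample. The conditional probability of $\{T_1^{(n')}\le t\}$ is thus at most $Bn'/n$, and that of $\{T_1^{(n')}>t\}$ is at most $(1-\frac{B-1}{n-1})^{n'-1}$. Since $n/n'=N^{y'-y+o(1)}$, we obtain, except with probability $o(1)$,
$$\Xi<y'-\eps\ \Longrightarrow\ B\le N^{y'-y+\eps},\qquad\qquad\Xi>y'+\eps\ \Longrightarrow\ B\ge N^{y'-y-\eps}.$$
Let $y'$ range over a fine finite grid and use $1\le B\le n$. This shows that $\log B/\log N-(\Xi-y)^+\to0$ in probability. Letting $M\to\infty$, we obtain the convergence of finite-dimensional distributions. The processes are nondecreasing and the limit is continuous, so the convergence holds in the locally uniform topology.
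\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:K}]
Put $t=uc_N$. The law of $E^{(y)}$ has no atoms. By Theorem \ref{th:ext} and exchangeability, the proportion of the sample with $T_i^{(n)}>t$ tends to $\P(E^{(y)}>u)$ in probability.

Let $n'=\lfloor n/2\rfloor$. The values of $y$ and $c_N$ for $n'$ are asymptotically the same as for $n$. So $T_1^{(n)}/c_N\le T_1^{(n')}/c_N$ have the same limit law, and $\P(T_1^{(n)}\le t<T_1^{(n')})\to0$. Given that $2\le B^{(n)}(t)\le m$, this event has probability at least $3^{-m}$ for large $n$. Hence $\P(2\le B^{(n)}(t)\le m)\to0$ for every $m$. The blocks with more than $m$ members number at most $n/m$. Therefore $K^{(n)}(t)/n\to\P(E^{(y)}>u)$ in probability.

Given the genealogy, the number of mutations in the statement is a Poisson variable with mean $\theta\int_0^tK^{(n)}(s)\,ds$. By bounded convergence, this mean is equivalent in probability to $\theta nc_N\E[E^{(y)}\wedge u]$, which tends to infinity.
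\end{proof}

\begin{thebibliography}{99}

\bibitem{BBS13}
J.~Berestycki, N.~Berestycki and J.~Schweinsberg.
\newblock The genealogy of branching Brownian motion with absorption.
\newblock {\em Ann. Probab.}, 41(2):527--618, 2013.

\bibitem{BT24}
J.~Berestycki and O.~Tough.
\newblock Selection principle for the $N$-BBM.
\newblock arXiv:2407.05792, 2024.

\bibitem{BZ18}
N.~Berestycki and L.~Z.~Zhao.
\newblock The shape of multidimensional Brunet--Derrida particle systems.
\newblock {\em Ann. Appl. Probab.}, 28(2):651--687, 2018.

\bibitem{BF05}
M.~G.~B.~Blum and O.~Fran\c{c}ois.
\newblock Minimal clade size and external branch length under the neutral coalescent.
\newblock {\em Adv. in Appl. Probab.}, 37(3):647--662, 2005.

\bibitem{BS98}
E.~Bolthausen and A.-S.~Sznitman.
\newblock On Ruelle's probability cascades and an abstract cavity method.
\newblock {\em Comm. Math. Phys.}, 197(2):247--276, 1998.

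\bibitem{Bra83}
M.~Bramson.
\newblock Convergence of solutions of the Kolmogorov equation to travelling waves.
\newblock {\em Mem. Amer. Math. Soc.}, 44(285), 1983.

\bibitem{BDMM06}
\'E.~Brunet, B.~Derrida, A.~H.~Mueller and S.~Munier.
\newblock Noisy traveling waves: effect of selection on genealogies.
\newblock {\em Europhys. Lett.}, 76(1):1--7, 2006.

\bibitem{BDMM07}
\'E.~Brunet, B.~Derrida, A.~H.~Mueller and S.~Munier.
\newblock Effect of selection on ancestry: an exactly soluble case and its phenomenological generalization.
\newblock {\em Phys. Rev. E}, 76:041104, 2007.

\bibitem{DFSY}
J.-S.~Dhersin, F.~Freund, A.~Siri-J\'egousse and L.~Yuan.
\newblock On the length of an external branch in the Beta-coalescent.
\newblock {\em Stochastic Process. Appl.}, 123:1691--1715, 2013.

\bibitem{DM13}
J.-S.~Dhersin and M.~M\"ohle.
\newblock On the external branches of coalescents with multiple collisions.
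\newblock {\em Electron. J. Probab.}, 18(40):1--11, 2013.

\bibitem{FM09}
F.~Freund and M.~M\"ohle.
\newblock On the time back to the most recent common ancestor and the external branch length of the Bolthausen--Sznitman coalescent.
\newblock {\em Markov Process. Related Fields}, 15(3):387--416, 2009.

\bibitem{FS14}
F.~Freund and A.~Siri-J\'egousse.
\newblock Minimal clade size in the Bolthausen--Sznitman coalescent.
\newblock {\em J. Appl. Probab.}, 51(3):657--668, 2014.

\bibitem{HHK06}
J.~W.~Harris, S.~C.~Harris and A.~E.~Kyprianou.
\newblock Further probabilistic analysis of the Fisher--Kolmogorov--Petrovskii--Piscounov equation: one sided travelling-waves.
\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 42(1):125--145, 2006.

\bibitem{Kin82}
J.~F.~C.~Kingman.
\newblock The coalescent.
\newblock {\em Stochastic Process. Appl.}, 13(3):235--248, 1982.

\bibitem{Kni69}
F.~B.~Knight.
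\newblock Brownian local times and taboo processes.
\newblock {\em Trans. Amer. Math. Soc.}, 143:173--185, 1969.

\bibitem{Mai16}
P.~Maillard.
\newblock Speed and fluctuations of $N$-particle branching Brownian motion with spatial selection.
\newblock {\em Probab. Theory Related Fields}, 166:1061--1173, 2016.

\bibitem{NH13}
R.~A.~Neher and O.~Hallatschek.
\newblock Genealogies of rapidly adapting populations.
\newblock {\em Proc. Natl. Acad. Sci. USA}, 110(2):437--442, 2013.

\bibitem{Nev88}
J.~Neveu.
\newblock Multiplicative martingales for spatial branching processes.
\newblock In {\em Seminar on Stochastic Processes 1987}, Birkh\"auser, 223--242, 1988.

\bibitem{Pit99}
J.~Pitman.
\newblock Coalescents with multiple collisions.
\newblock {\em Ann. Probab.}, 27(4):1870--1902, 1999.

\bibitem{Sag99}
S.~Sagitov.
\newblock The general coalescent with asynchronous mergers of ancestral lines.
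\newblock {\em J. Appl. Probab.}, 36(4):1116--1125, 1999.

\bibitem{Sch03}
J.~Schweinsberg.
\newblock Coalescent processes obtained from supercritical Galton--Watson processes.
\newblock {\em Stochastic Process. Appl.}, 106(1):107--139, 2003.

\bibitem{Sch17}
J.~Schweinsberg.
\newblock Rigorous results for a population model with selection II: genealogy of the population.
\newblock {\em Electron. J. Probab.}, 22(38), 2017.

\bibitem{SY}
A.~Siri-J\'egousse and L.~Yuan.
\newblock Asymptotics of the minimal clade size and related functionals of certain beta-coalescents.
\newblock arXiv preprint, 2013.

\end{thebibliography}
\end{document}
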